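\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Cur}{Cur}
\DeclareMathOperator{\Cend}{Cend}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\def\oo#1{\mathbin{{}_{(#1)}}}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}

\title{On the structure of finite simple conformal algebras in 2-varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Conformal algebra, simple algebra, 2-variety, Dong Lemma, Novikov algebra}
\subjclass[2020]{17B69, 17A30, 17D25}

\begin{document}

\begin{abstract}
We classify finite simple conformal algebras simultaneously in all varieties of algebras with one product for which the Dong Lemma holds, that is, in all 2-varieties. Over an algebraically closed field of characteristic zero, such a conformal algebra is either a current algebra or a member of one two-parameter family of rank one. This family contains the Virasoro algebra and the simple non-current Novikov conformal algebras. We also prove that only current algebras occur in any variety whose finite-dimensional solvable algebras are nilpotent.
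\end{abstract}

\maketitle

\section{Introduction}

Conformal algebras were introduced by V.~Kac \cite{Kac} to describe the singular part of the operator product expansion, and they can be defined in any variety of algebras \cite{BDK}. The first structural question about such a class is to find its finite simple objects. Every finite-dimensional simple algebra gives one, its current algebra, and the problem is to find the others. So far this has been done one variety at a time. In the Lie case the only other example is the Virasoro algebra; the proof by D'Andrea and Kac \cite{DK} rests on Cartan's classification of linearly compact Lie algebras. In the associative and Jordan cases there are no other examples \cite{KacFD,Z00}. Recently Kolesnikov and Liu \cite{KL} showed that in the Novikov case they form a one-parameter family, and suggested that associative conformal algebras should control wider nonassociative classes as well.

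There is a natural range of varieties in which to pose the problem. Conformal algebras are built from local formal distributions by means of the Dong Lemma. Kolesnikov and Sartayev \cite{KS1,KS2} proved that this lemma holds in a variety exactly when it is a \emph{2-variety}, that is, when the square of an ideal is always an ideal \cite{AK}. Lie, associative, alternative, Leibniz and Novikov algebras form 2-varieties. So do Poisson and transposed Poisson algebras, when their two operations are combined into one \cite{MR}. A general 2-variety is specified by two identities with sixteen arbitrary coefficients, and it need not be power-associative or Lie-admissible.

Our main result (Theorem~\ref{thm:main}) solves the problem for all 2-varieties of algebras with one product. Over an algebraically closed field $\Bbbk$ of characteristic zero, a finite simple conformal algebra in such a variety is either the current algebra over a finite-dimensional simple algebra, or the algebra $\mathcal W_{\alpha,\beta}=\Bbbk[\partial]v$ with
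\[
v\oo\lambda v=(\alpha\partial+\lambda+\beta)v,\qquad \alpha,\beta\in\Bbbk .
\]
All these algebras occur. Thus, up to a linear change of the product, the Virasoro algebra, the Novikov family and a transposed Poisson family are the only exceptions to the current construction. A second result (Theorem~\ref{thm:nilp}) applies to arbitrary varieties and covers Jordan algebras, which do not form a 2-variety. Together the two theorems contain all four classifications of simple algebras mentioned above. We do not classify the finite-dimensional simple algebras of a given variety, and we do not treat semisimple algebras.

As in \cite{KL}, we start by applying the conformal Burnside Theorem \cite{Kol} to the multiplication algebra. We then regard multiplications as matrix difference operators and study their principal symbols. For a non-current algebra the symbols form a non-nilpotent module over a quadratic algebra. We show that they can be made scalar, and a computation of traces then forces the rank to be one. Three general ideas are borrowed from elsewhere: the extremal norm of Rota and Strang \cite{RS}, Ribet's way of producing non-split extensions from an irreducible representation \cite{Ribet}, and the trace argument in Gabber's proof of the integrability of characteristics \cite{Gabber}. No classification of Lie algebras is used.

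Section~2 contains the definitions and a normal form for the identities of a 2-variety. In Section~3 we construct symbols and prove Theorem~\ref{thm:nilp}. Section~4 reduces the symbols to scalars. In Section~5 we prove the classification, derive its consequences, and show that it fails for left-symmetric algebras.

\section{Conformal algebras in 2-varieties}

Throughout, $\Bbbk$ is an algebraically closed field of characteristic zero and $H=\Bbbk[\partial]$. A \emph{conformal algebra} is an $H$-module $C$ with a bilinear map $(\cdot\oo\lambda\cdot)\colon C\otimes C\to C[\lambda]$ such that
\[
(\partial u)\oo\lambda v=-\lambda(u\oo\lambda v),\qquad
u\oo\lambda(\partial v)=(\partial+\lambda)(u\oo\lambda v).
\]
It is \emph{finite} if it is finitely generated over $H$, and \emph{simple} if its product is nonzero and it has no nonzero proper ideals. Torsion elements annihilate $C$, so a finite simple conformal algebra is a free $H$-module.

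Let $C=H\otimes\Bbbk^n$. For $a\in\Bbbk$ put $A_a=C/(\partial+a)C\cong\Bbbk^n$, and write $v(a)$ for the image of $v\in C$. The rule
\[
u(a)\,v(b)=(u\oo{a}v)(a+b)
\]
makes $A=\bigoplus_{a\in\Bbbk}A_a$ a graded algebra. Its product $A_a\otimes A_b\to A_{a+b}$ is given by a polynomial $m(a,b)$ with values in $\mathrm{Hom}(\Bbbk^n\otimes\Bbbk^n,\Bbbk^n)$. The conformal form of a multilinear identity is obtained by evaluating it on elements $v_i(a_i)$ and treating the $a_i$ as variables. So $C$ is a conformal algebra \emph{in a variety} $\mathfrak V$ precisely when $A\in\mathfrak V$. It is a \emph{current algebra} $\Cur B$ if $m$ is constant in some $H$-basis; here $B=(\Bbbk^n,m)$. In that case $C$ is simple, or lies in $\mathfrak V$, if and only if the same holds for $B$.

\begin{definition}
A variety $\mathfrak V$ is a \emph{2-variety} if, modulo its identities, both $z(xy)$ and $(xy)z$ are linear combinations of
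\[
(zx)y,\ (xz)y,\ y(zx),\ y(xz),\ (zy)x,\ (yz)x,\ x(zy),\ x(yz).
\]
\end{definition}

This is equivalent to the condition on ideals stated in the introduction \cite{AK,KS2}. We shall work with the operations
\[
x\circ y=xy+yx,\qquad [x,y]=xy-yx .
\]
The corresponding polynomials are $m^+$ and $m^-$. Rescaling these two operations by nonzero constants preserves simplicity and takes 2-varieties to 2-varieties.

\begin{example}\label{ex:W}
For $\mathcal W_{\alpha,\beta}$ we have
\begin{equation}\label{eq:W}
m^+(a,b)=(1-2\alpha)(a+b)+2\beta,\qquad m^-(a,b)=a-b .
\end{equation}
The leading coefficient in $\lambda$ of $v\oo\lambda h(\partial)v$, $h\neq0$, is a nonzero scalar multiple of $v$, so this algebra is simple. The generator $v$ is unique up to a scalar. Hence these algebras are non-current and pairwise non-isomorphic.

The algebra $\mathcal W_{1,\gamma}$ is the Novikov conformal algebra $\mathcal V_\gamma$ of \cite{KL}. For $\alpha\ne\frac12$, the algebra $\mathcal W_{\alpha,\beta}$ is obtained from $\mathcal V_{\beta/(2\alpha-1)}$ by the invertible change of product $xy\mapsto\alpha xy+(\alpha-1)yx$. For $\alpha=\frac12$, the operation $\circ$ is associative, the bracket is a Lie bracket, and $2z\circ[x,y]=[z\circ x,y]+[x,z\circ y]$. These identities define the 2-variety of transposed Poisson algebras \cite{BBGW,YF}. In particular, $\mathcal W_{1/2,0}$ is the Virasoro algebra. Thus every $\mathcal W_{\alpha,\beta}$ lies in a 2-variety.
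\end{example}

Let $U$ be the two-dimensional space with basis $P,D$. Put $P_xy=x\circ y$ and $D_xy=[x,y]$, and define $u_x$ for $u\in U$ by linearity. Let $u\mapsto\bar u$ be the involution with $\bar P=P$, $\bar D=-D$, so that $u_xy=\bar u_yx$. For $u,w\in U$ consider the identities
\begin{align*}
T(u):&\quad u_x(x\circ x)=0,\\
S(w):&\quad w_x[y,z]+w_y[z,x]+w_z[x,y]=0,\\
M(u,w):&\quad u_y(x\circ x)-u_x(x\circ y)=w_x[x,y].
\end{align*}
The multilinear consequences of degree three of $M(u,w)$ are spanned by
\begin{align}
2u_z(x\circ y)&=u_x(y\circ z)+u_y(x\circ z)+w_x[y,z]+w_y[x,z],\label{eq:M1}\\
2w_z[x,y]&=w_x[y,z]-w_y[x,z]-3u_x(y\circ z)+3u_y(x\circ z).\label{eq:M2}
\end{align}

\begin{lemma}\label{lem:normal}
Let $\mathfrak V$ be a 2-variety. There are bases $u_1,u_2$ and $w_1,w_2$ of $U$ and a number $\varkappa\in\{0,1,2\}$ with the following properties. For $i\le\varkappa$ the variety satisfies $M(u_i,w_i)$. For $i>\varkappa$ it satisfies one of $T(u_i)$, $M(u_i,0)$, and one of $S(w_i)$, $M(0,w_i)$.
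\end{lemma}

\begin{proof}
The $S_3$-module of multilinear polynomials of degree three is a sum of two trivial, two sign and four two-dimensional irreducible modules. Its irreducible submodules of these three kinds correspond to the identities $T(u)$, $S(w)$ and $M(u,w)$, respectively. Let $R_T,R_S\subseteq U$ and $R_M\subseteq U\oplus U$ be the spaces of those parameters for which the identities hold in $\mathfrak V$. Let $\pi_1,\pi_2$ be the projections of $U\oplus U$. In a 2-variety all monomials $u_z(x\circ y)$ and $w_z[x,y]$ can be eliminated. By \eqref{eq:M1} and \eqref{eq:M2}, this means that
\[
R_T+\pi_1R_M=U=R_S+\pi_2R_M .
\]
Put $U_1=\{u\mid(u,0)\in R_M\}$ and $U_2=\{w\mid(0,w)\in R_M\}$. Then $R_M$ induces an isomorphism $\pi_1R_M/U_1\to\pi_2R_M/U_2$. Choose $(u_i,w_i)\in R_M$, $i\le\varkappa$, representing corresponding bases of these quotients. Complete the $u_i$ to a basis of $U$ by vectors from $R_T\cup U_1$, and the $w_i$ by vectors from $R_S\cup U_2$.
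\end{proof}

Define endomorphisms $\varphi,\psi$ of $U$ by
\[
\varphi u_i=w_i,\quad \psi w_i=-3u_i\quad(i\le\varkappa),\qquad
\varphi u_i=\psi w_i=0\quad(i>\varkappa).
\]
Put $\theta u_i=-\frac12u_i$ if the identity chosen for $u_i$ is $T(u_i)$, and $\theta u_i=u_i$ otherwise. Put $\eta w_i=-w_i$ if the identity chosen for $w_i$ is $S(w_i)$, and $\eta w_i=2w_i$ otherwise. The identities of Lemma~\ref{lem:normal} imply that, for all $u,w\in U$,
\begin{align}
2\,\overline{\theta u}_{x\circ y}&=u_xP_y+u_yP_x+(\varphi u)_xD_y+(\varphi u)_yD_x,\label{eq:sym}\\
\overline{\eta w}_{[x,y]}&=w_xD_y-w_yD_x+(\psi w)_xP_y-(\psi w)_yP_x.\label{eq:alt}
\end{align}
The maps $\theta$, $\eta$ and $1-\psi\varphi$ are invertible, $\rank\varphi=\varkappa$, and $\varphi\psi\varphi=-3\varphi$.

\section{Conformal endomorphisms and their symbols}

In this section $C=H\otimes\Bbbk^n$ is a finite simple conformal algebra which is \emph{not} a current algebra. No identities are assumed.

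The associative conformal algebra of conformal endomorphisms of $C$ is $\Cend_n=M_n(\Bbbk[\partial,x])$, acting by $f_\lambda(h(\partial)v)=h(\partial+\lambda)f(-\lambda,\partial)v$. A subalgebra is \emph{irreducible} if it preserves no nonzero proper $H$-submodule of $C$.

\begin{theorem}[\cite{Kol}]\label{thm:Burnside}
An irreducible conformal subalgebra of $\Cend_n$ either becomes $M_n(\Bbbk[\partial])$ after a change of $H$-basis, or equals $M_n(\Bbbk[\partial,x])Q(x-\partial)$ for a polynomial matrix $Q$ with $\det Q\ne0$.
\end{theorem}

Let $K=\bigcup_l\Bbbk((\xi^{-1/l}))$ be the algebraically closed field of Puiseux series. The shifts $\xi\mapsto\xi+a$ act on $K$ by the binomial formula. Let $\mathcal E=\bigoplus_{a\in\Bbbk}\mathcal E_a$, where each $\mathcal E_a$ is a copy of $M_n(K)$ and
\[
FG=F(\xi+b)G(\xi)\in\mathcal E_{a+b},\qquad F\in\mathcal E_a,\ G\in\mathcal E_b .
\]
For $x\in A_a$ we regard $u_x$ as the polynomial matrix in $\mathcal E_a$ whose value at $\xi=b$ is the map $u_x\colon A_b\to A_{a+b}$. A \emph{word} is a product of operators $P_x$, $D_x$ with homogeneous subscripts.

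The left and right multiplications of $C$ generate an irreducible subalgebra of $\Cend_n$. In the first case of Theorem~\ref{thm:Burnside}, $m(a,b)$ would depend on neither $b$ nor $a$. So the second case holds. Putting $\lambda=0$ and $q=\det Q(-\xi)$, we obtain
\begin{equation}\label{eq:dense}
q(\xi)M_n(\Bbbk[\xi])\subseteq\mathcal E_0\cap\operatorname{span}_\Bbbk\{\text{words}\}.
\end{equation}

An element $F\in\mathcal E_a$ acts on rows $\omega\in K^n$ by $\omega F=\omega(\xi+a)F(\xi)$. By \eqref{eq:dense}, \emph{no nonzero proper $K$-subspace of rows is invariant under all $u_x$}. We identify a polynomial row $\omega$ with the linear function on $A$ given by $y\mapsto\omega(b)y$ on $A_b$. Then $\omega u_x$ is the function $y\mapsto\omega(u_xy)$.

From now on a \emph{basis} is a matrix $S\in GL_n(K)$. In this basis $F\in\mathcal E_a$ is written as $S(\xi+a)^{-1}F(\xi)S(\xi)$, and a row $\omega$ as $\omega S$. The \emph{order} of a matrix or a row is the highest exponent of $\xi$ in it, and $O(d)$ denotes an element of order at most $d$. We write $[F]_d\in M_n(\Bbbk)$ for the coefficient of $\xi^d$, summed over the homogeneous components of $F$. If $F=O(d)$ and $G=O(d')$, then $[FG]_{d+d'}=[F]_d[G]_{d'}$.

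In a fixed basis, the exponents occurring in all the $u_x$ have a common denominator. Moreover, every entry of $[u_x]_d$, as a function of $x$, is a polynomial row.

\begin{lemma}\label{lem:trace}
Let $F\in\mathcal E_a$, $G\in\mathcal E_b$, $F=O(d)$, $G=O(d')$. Then $\tr[F,G]=O(d+d'-1)$, and its coefficient at $\xi^{d+d'-1}$ is $(bd-ad')\tr([F]_d[G]_{d'})$.
\end{lemma}

\begin{proof}
This trace equals
\[
\tr\bigl((F(\xi+b)-F(\xi))G(\xi)\bigr)-\tr\bigl((G(\xi+a)-G(\xi))F(\xi)\bigr).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:norm}
Let $\rho_P,\rho_D$ be real numbers. Suppose that the order of every word with $i$ letters $P$ and $j$ letters $D$ is at most $i\rho_P+j\rho_D+\mathrm{const}$. Then there are a basis over $\Bbbk((\xi^{-1}))$ and real numbers $d_1,\dots,d_n$ such that the $(i,j)$ entry of $u_x$ has order at most $\rho_u+d_j-d_i$ for $u=P,D$. If $\rho_P,\rho_D$ are rational, there is a basis in which $P_x=O(\rho_P)$ and $D_x=O(\rho_D)$ for all $x$.
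\end{lemma}

\begin{proof}
Let a word $F\in\mathcal E_a$ act on columns $v\in\Bbbk((\xi^{-1}))^n$ by $F*v=(Fv)(\xi-a)$. This action respects products. Put
\[
|v|=\sup_F\bigl(\ord(F*v)-i(F)\rho_P-j(F)\rho_D\bigr),
\]
where $i(F)$, $j(F)$ count the letters and the empty word is allowed. This is an ultrametric norm, written additively, and $|u_x*v|\le|v|+\rho_u$. The field is complete and discretely valued, so there is a basis $e_1,\dots,e_n$ with $|\sum f_ie_i|=\max_i(\ord f_i+d_i)$. This proves the first claim. If the weights are rational, the suprema are attained and the $d_i$ are rational. Now replace $e_i$ by $\xi^{-d_i}e_i$.
\end{proof}

\begin{proposition}\label{prop:rho}
There is a rational number $\rho>0$ with the following properties. Words of length $j$ have order at most $\rho j+\mathrm{const}$. In some basis, $u_x=O(\rho)$ for all $u$ and $x$. In every such basis the matrices $\hat u_x=[u_x]_\rho$ generate a non-nilpotent algebra.
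\end{proposition}

\begin{proof}
Let $o_j$ be the largest order, in the original basis, of a word of length at most $j$. Then $0\le o_j<\infty$ and $o_{i+j}\le o_i+o_j$. Hence $\rho=\lim o_j/j$ exists and $o_j\ge\rho j$. By \eqref{eq:dense}, all matrices $qE_{st}$ are combinations of words of length at most some $\ell$. Inserting a suitable $qE_{st}$ between two words gives $o_{i+j+\ell}\ge o_i+o_j$. It follows that $o_j\le\rho(j+\ell)$. The $o_j$ are unbounded by \eqref{eq:dense}, so $\rho>0$.

Apply Lemma~\ref{lem:norm} with $\rho_P=\rho_D=\rho$, and suppose that $\rho$ is irrational. The entries have integer orders. So along any closed path of indices, one of the bounds $\rho+d_j-d_i$ is strict, with a gap of at least some fixed $\delta>0$. Every path of length $n$ contains a closed path. Therefore $o_j\le\rho'j+\mathrm{const}$ for some $\rho'<\rho$, a contradiction. Thus $\rho$ is rational, and Lemma~\ref{lem:norm} gives the required basis.

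If all products of $j_0$ matrices $\hat u_x$ vanished, all words of length $j_0$ would have order at most $j_0\rho-\delta$ for a fixed $\delta>0$. This gives the same contradiction.
\end{proof}

We call such a basis \emph{adapted}, and we call $\hat u_x$ the \emph{symbol} of $u_x$.

\begin{theorem}\label{thm:nilp}
Let $\mathfrak V$ be a variety in which every finite-dimensional solvable algebra is nilpotent. Then every finite simple conformal algebra in $\mathfrak V$ is a current algebra.
\end{theorem}

\begin{proof}
Suppose that $C$ is not current, and take an adapted basis. The space $B=A/\{x\mid\hat P_x=\hat D_x=0\}$ is finite-dimensional. Make $B\oplus\Bbbk^n$ an algebra by requiring that both summands have zero square and that $u_xv=\hat u_xv$ for $x\in B$, $v\in\Bbbk^n$.

A multilinear identity of $\mathfrak V$ in $x_1,\dots,x_j,z$ gives a relation in $\mathcal E$ between operators acting on $z$. The monomials in which two of the $x_i$ are multiplied before they meet $z$ give words of length less than $j$. So the coefficient of $\xi^{j\rho}$ says that the identity holds in $B\oplus\Bbbk^n$ for $x_i\in B$ and $z\in\Bbbk^n$. If no variable, or more than one variable, is taken in $\Bbbk^n$, all monomials vanish. Thus $B\oplus\Bbbk^n$ lies in $\mathfrak V$. It is solvable, but it is not nilpotent by Proposition~\ref{prop:rho}.
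\end{proof}

The hypothesis holds for associative, alternative and Jordan algebras \cite{Schafer}.

\section{Symbol modules}

In this section $C$ is a finite simple non-current conformal algebra in a 2-variety.

A \emph{symbol module} is a finite-dimensional space with operators $P_x,D_x$, linear in $x\in A$, which satisfy \eqref{eq:sym} and \eqref{eq:alt} with the left-hand sides replaced by zero. Since $\rho<2\rho$, the symbols in an adapted basis make $W=\Bbbk^n$ a symbol module. By an extension of $W_1$ by $W_2$ we mean one with submodule $W_2$ and quotient $W_1$.

\begin{lemma}\label{lem:Ribet}
Let $W$ be the symbol module of an adapted basis.
\begin{enumerate}
\item There is an adapted basis whose symbol module is the direct sum of the composition factors of $W$.
\item If $W=W_1\oplus W_2$ with $W_1,W_2\ne0$, then there is a non-split extension of $W_1$ by $W_2$.
\end{enumerate}
\end{lemma}

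\begin{proof}
(1) Make the symbols block upper triangular, and multiply the $j$th group of basis vectors by $\xi^{-j\delta}$ for a small rational $\delta>0$.

(2) Let $G^u_x$ be the $(2,1)$ block of $u_x$. By \eqref{eq:dense} these blocks are not all zero. Let $d<\rho$ be their largest order. Take the coefficient of $\xi^{\rho+d}$ in the $(2,1)$ blocks of \eqref{eq:sym} and \eqref{eq:alt}. It shows that the matrices $[G^u_x]_d$ define an extension of $W_1$ by $W_2$.

If this extension splits, a change of basis
\[
\begin{pmatrix}1&0\\ Y\xi^{d-\rho}&1\end{pmatrix}
\]
with a constant matrix $Y$ lowers $d$ and preserves the symbols. Suppose that all extensions split, and repeat this step. All exponents stay in a fixed group $\frac1l\mathbb Z$, so the process converges to a basis in which all $G^u_x$ vanish. This contradicts \eqref{eq:dense}.
\end{proof}

For $z\in\Bbbk$ define $s_z\in U^*$ by $s_z(P)=z$ and $s_z(D)=1$.

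\begin{lemma}\label{lem:irr}
In any symbol module, $\ker P_x\cap\ker D_x$ is a submodule and contains $P_x(\ker D_x)$.

An irreducible symbol module with nonzero action has a basis $\{e_z\}$, indexed by one or two scalars $z$ called its \emph{slopes}, such that
\[
D_xe_z=\chi(x)e_{z'},\qquad P_xe_z=z\chi(x)e_{z'},\qquad s_{z'}\varphi=-zs_{z'} .
\]
Here $\chi$ is a nonzero linear function on $A$. We put $z'=z$ in dimension one, and $z'$ is the other slope in dimension two.

If a two-dimensional irreducible module exists, then
\[
\varphi P=-zz'D,\qquad \varphi D=P-(z+z')D,
\]
and every irreducible module with nonzero action has the same two slopes.
\end{lemma}

\begin{proof}
Since $1-\psi\varphi$ is invertible, the defining relations can be solved for the products $u_xP_y$ and $u_xD_y$. They express these through the products $w_yP_x$ and $w_yD_x$. So $\ker P_x\cap\ker D_x$ is a submodule. Relation \eqref{eq:sym} with $y=x$ reads
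\begin{equation}\label{eq:onevar}
u_xP_x+(\varphi u)_xD_x=0,
\end{equation}
which gives the assertion about $P_x(\ker D_x)$.

In an irreducible module it follows that either $P_x=D_x=0$ or $D_x$ is invertible. A linear space of matrices whose nonzero elements are invertible has dimension at most one. Hence $D_x=\chi(x)D_0$ and $P_x=\chi(x)ZD_0$, with $D_0$ invertible. Write $\varphi P=t_1P+t_2D$ and $\varphi D=t_3P+t_4D$. Then \eqref{eq:onevar} is equivalent to
\[
D_0ZD_0^{-1}=-t_3Z-t_4,\qquad t_3Z^2+(t_4-t_1)Z-t_2=0 .
\]
If $t_3=0$, then $Z$ is scalar and the module is one-dimensional. Otherwise $Z$ has at most two eigenvalues, and $D_0$ permutes its eigenspaces. If $D_0$ preserves an eigenspace, the module is again one-dimensional.

If $D_0$ interchanges two eigenspaces, then the map $z\mapsto-t_3z-t_4$ interchanges the two roots $z\ne z'$ of the quadratic polynomial. This forces $t_3=1$, $t_4=-z-z'$, $t_1=0$ and $t_2=-zz'$. An eigenvector of $D_0^2$ in one eigenspace generates a two-dimensional submodule, and we rescale $\chi$ so that $D_0^2=1$. No root is fixed by the above map, so there is no one-dimensional module with nonzero action. Finally, applying \eqref{eq:onevar} to $e_z$ gives $s_{z'}\varphi=-zs_{z'}$.
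\end{proof}

\begin{corollary}\label{cor:prop}
In an adapted basis, all composition factors of $W$ have nonzero action, and their functions $\chi$ are proportional. In particular, $\hat D_x$ is invertible for some homogeneous $x$.
\end{corollary}

\begin{proof}
Suppose that $x$ acts as zero on $W_1$ and that $D_x$ is invertible on $W_2$. In any extension of $W_1$ by $W_2$, the space $\ker D_x$ is complementary to $W_2$. By Lemma~\ref{lem:irr}, $P_x(\ker D_x)\subseteq W_2\cap\ker D_x=0$, and therefore $\ker D_x$ is a submodule. So the extension splits.

By Proposition~\ref{prop:rho}, some factor has a nonzero function $\chi$. Make $W$ semisimple by Lemma~\ref{lem:Ribet}(1). Let $W_2$ be the sum of the factors whose functions are nonzero multiples of $\chi$, and let $W_1$ be the sum of the others. By the first paragraph, every extension of a summand of $W_1$ by a summand of $W_2$ splits. Lemma~\ref{lem:Ribet}(2) gives $W_1=0$.
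\end{proof}

The next lemma uses a classical fact: a finitely generated commutative algebra satisfying $x(xx)=0$ is nilpotent. Indeed, such an algebra is Jordan \cite{BF}, and Jordan nil-algebras of bounded index are locally nilpotent \cite{Z79}.

\begin{lemma}\label{lem:nil}
Suppose that $A$ satisfies $T(P)$, and that $N_xN_y+N_yN_x=cN_{x\circ y}$ for some $N\in U$ and $c\in\Bbbk$. Then every product of $n$ operators $N_x$ is zero.
\end{lemma}

\begin{proof}
Let $V_j$ be the $K$-span of the rows of all products of $j$ operators $N_x$. These spaces decrease and stabilize by the $n$th step. So $V_n=\sum_iV_nN_{x_i}$ for finitely many homogeneous elements $x_i$.

These elements generate a finite-dimensional nilpotent subalgebra $J$ of $(A,\circ)$. Choose a basis $y_1,\dots,y_t$ of $J$ compatible with its powers, and give weight $k$ to basis elements in $J^k\setminus J^{k+1}$. The relation rewrites any product of the $N_{y_i}$ as a combination of products with strictly increasing indices, without decreasing the total weight. The weights of the latter products are bounded. So all long products vanish, and $V_n=0$.
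\end{proof}

So far only one factor of a product has had a large degree. Letting both degrees be large excludes the remaining two-dimensional modules.

\begin{proposition}\label{prop:two}
In an adapted basis, all composition factors of $W$ are one-dimensional. Moreover, $\varphi$ does not have a double nonzero eigenvalue.
\end{proposition}

\begin{proof}
Assume the contrary, and choose an adapted basis $S$ in which $W$ is semisimple. Put $\xi_3=\xi_1+\xi_2$. In this basis the two operations are given by
\[
S(\xi_3)^{-1}m^\pm(\xi_1,\xi_2)\bigl(S(\xi_1)\otimes S(\xi_2)\bigr).
\]
The entries are series of homogeneous components of decreasing degrees. These components lie in the domain generated by $\xi_1^{\pm1/l},\xi_2^{\pm1/l},\xi_3^{\pm1/l}$, for a suitable $l$, inside an algebraic closure of $\Bbbk(\xi_1,\xi_2)$. Shifts of $\xi_1$ and $\xi_2$ act by Taylor's formula and do not change the highest component.

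Let $\mu=(\mu^+,\mu^-)\neq0$ be the highest homogeneous component of this pair. Choose irreducible summands $W_1,W_2,W_3$ of $W$ such that the part of $\mu$ mapping $W_1\otimes W_2$ to $W_3$ is nonzero. Let $\mu^\pm_{ijk}$ be the coefficient of $e_k$ in $\mu^\pm(e_i\otimes e_j)$, where $i,j,k$ are slopes. Let $\chi_1,\chi_2,\chi_3$ be the functions of these summands. Fix a homogeneous $x$ with $\chi_1(x)\ne0$, and put $\lambda_t=\chi_t(x)\xi_t^\rho\ne0$.

For a triple $(i,j,k)$ define $X,Y\in\mathrm{Hom}(U,\Bbbk)\otimes\overline{\Bbbk(\xi_1,\xi_2)}$ and $Z^\pm$ by
\begin{gather*}
X(P)=\lambda_1\mu^+_{i'jk'},\qquad X(D)=-\lambda_1\mu^-_{i'jk'},\\
Y(P)=\lambda_2\mu^+_{ij'k'},\qquad Y(D)=\lambda_2\mu^-_{ij'k'},\qquad
Z^\pm=\lambda_3\mu^\pm_{ijk}.
\end{gather*}
Apply the identities to $x$, $y=e_i$ of degree $\xi_1$, and $z=e_j$ of degree $\xi_2$. Take the highest component of the coefficient of $e_{k'}$. If $M(u,w)$ holds, then \eqref{eq:M1} with $y,z$ interchanged, and \eqref{eq:M1} itself, give
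\begin{align}
2jY(u)-iX(u)-X(w)&=s_k(u)Z^+-s_k(w)Z^-,\label{eq:F1}\\
2iX(u)-jY(u)-Y(w)&=s_k(u)Z^++s_k(w)Z^-.\label{eq:F2}
\end{align}
In the same way $T(P)$ and $M(P,0)$ give, respectively,
\begin{equation}\label{eq:F0}
iX(P)+jY(P)+kZ^+=0\qquad\text{and}\qquad iX(P)=jY(P)=kZ^+ .
\end{equation}

\emph{Case 1: $\varphi$ is invertible.} Then $M(u,\varphi u)$ holds for all $u$, and the slopes are nonzero. The vector $u=P-kD$ spans $\ker s_k$. In both situations to be excluded, $\varphi u=-ku$. For this $u$ the equations become
\[
2jY(u)=(i-k)X(u),\qquad 2iX(u)=(j-k)Y(u).
\]
So if $i=k$ or $j=k$, then
\begin{equation}\label{eq:F3}
\mu^+_{i'jk'}+k\mu^-_{i'jk'}=0,\qquad \mu^+_{ij'k'}-k\mu^-_{ij'k'}=0 .
\end{equation}
If $\varphi$ has a double eigenvalue, there is only one slope, and \eqref{eq:F3} gives $\mu^\pm_{kkk}=0$.

If the factors are two-dimensional, \eqref{eq:F3} applies whenever $i\ne j$. Using it for both orders of $i,j$, we get $\mu^\pm_{iik}=0$ for all $i,k$. Thus $X=Y=0$ when $i\neq j$. Then \eqref{eq:F1} and \eqref{eq:F2}, with arbitrary $u$, give $\mu^\pm_{ijk}=0$. In both situations we contradict the choice of the $W_t$.

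\emph{Case 2: $\varphi$ is singular and the factors are two-dimensional.} One slope is $0$. After rescaling the bracket, the other is $1$. Then $\varphi P=0$ and $\varphi D=P-D$. We may therefore take
\[
u_2=P,\qquad u_1=D+cP,\qquad w_1=P-D .
\]
One of the two conditions \eqref{eq:F0} holds. We use \eqref{eq:F1} and \eqref{eq:F2} with $(u,w)=(u_1,w_1)$.

Either version of \eqref{eq:F0}, at the triples $110$, $101$, $011$, gives $\mu^+_{000}=\mu^+_{101}=\mu^+_{011}=0$. Next, \eqref{eq:F1} and \eqref{eq:F2} at $000$ and $110$, and \eqref{eq:F2} at $101$, give
\begin{gather*}
\lambda_1\mu^-_{101}=\lambda_2\mu^-_{011}=-\lambda_3\mu^-_{000},\\
2\lambda_2\mu^-_{101}=\lambda_3(\mu^+_{110}+\mu^-_{110}),\qquad
-2\lambda_1\mu^-_{011}=\lambda_3(\mu^+_{110}-\mu^-_{110}),\\
-2\lambda_1\mu^-_{000}=\lambda_2(\mu^+_{110}-\mu^-_{110}).
\end{gather*}
The first two lines imply $\lambda_2(\mu^+_{110}-\mu^-_{110})=2\lambda_1\mu^-_{000}$, so $\mu^-_{000}=0$. Hence all $\mu^\pm_{ijk}$ with $i+j+k$ even vanish.

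At $001$ the three equations give
\[
\mu^+_{001}=0,\qquad \mu^-_{100}=-\mu^+_{100},\qquad \mu^-_{010}=\mu^+_{010}.
\]
At $111$, with $X^+=\lambda_1\mu^+_{010}$, $Y^+=\lambda_2\mu^+_{100}$ and $Z^+=\lambda_3\mu^+_{111}$, we then obtain
\[
2(c-1)Y^+=(1+c)(X^++Z^+),\qquad 2(c-1)X^+=(1+c)(Y^++Z^+).
\]
Together with \eqref{eq:F0}, these imply $X^+=Y^+=Z^+=0$, except when the identity for $u_2$ is $T(P)$ and $c=\frac13$. Outside this exception, \eqref{eq:F2} at $100$ and \eqref{eq:F1} at $010$ become
\[
2\lambda_1\mu^-_{001}=\lambda_2\mu^-_{111},\qquad 2\lambda_2\mu^-_{001}=\lambda_1\mu^-_{111}.
\]
Since $\lambda_1^2\ne\lambda_2^2$, the last two components vanish too, a contradiction.

In the exceptional case, \eqref{eq:sym} gives
\[
P_{x\circ x}=-2P_x^2,\qquad
(\tfrac13P-D)_{x\circ x}=(D+\tfrac13P)_xP_x+(P-D)_xD_x .
\]
For $N=P-D$ it follows that $N_{x\circ x}=-N_x^2$. By Lemma~\ref{lem:nil}, there is a nonzero polynomial row $\omega$ with $\omega N_x=0$ for all $x$. Since $N_yx-N_xy=2[x,y]$, we get $\omega D_x=0$ for all $x$. This contradicts Corollary~\ref{cor:prop}.
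\end{proof}

For the slope $p$ of a one-dimensional module put $g_p=s_p(1+p\psi)\in U^*$. From $s_p\varphi=-ps_p$ and $\varphi\psi\varphi=-3\varphi$ we get $g_p\varphi=-4ps_p$. Also $g_0=s_0$. Thus $g_p\ne0$ in all cases.

\begin{lemma}\label{lem:block}
In an adapted basis all composition factors of $W$ are isomorphic, except possibly when $\varphi P=0$ and $\varphi D=tP$ for a root of unity $t$.
\end{lemma}

\begin{proof}
Consider the isomorphism classes of the factors. Draw an arrow $W_1\to W_2$ between distinct classes if there is a non-split extension of $W_1$ by $W_2$. If there is more than one class, Lemma~\ref{lem:Ribet} shows that this graph has an oriented cycle.

For an arrow, let $p_1,p_2$ be the slopes and let $\chi$, $\kappa\chi$ be the functions of $W_1$, $W_2$. The product of the numbers $\kappa$ along a cycle is $1$. Write $\sigma_i=s_{p_i}$. The extension has the form
\[
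u_xe_1=\chi(x)\sigma_1(u)e_1+c_x(u)e_2,\qquad u_xe_2=\kappa\chi(x)\sigma_2(u)e_2,
\]
with $c_x\in U^*$. Fix $x$ with $\chi(x)=1$. Relation \eqref{eq:sym}, for the pairs $(x,x)$ and $(x,y)$ with $y\in\ker\chi$, says that $c_x\Lambda=c_y\Lambda=0$, where
\[
\Lambda u=(\varphi+p_1)u+\kappa\sigma_2(u)(P-p_2D).
\]

If $\Lambda=0$, then applying $\sigma_2$ gives $p_1=p_2$, and so $(\varphi+p_1)^2=0$. By Proposition~\ref{prop:two}, $p_1=0$. Hence $\varphi P=0$ and $\varphi D=-\kappa P$, and zero is the only slope.

Suppose that $\Lambda\ne0$. The function $c=\kappa\sigma_2-\sigma_1$ is nonzero and satisfies $c\Lambda=0$. So $c_x$ and all $c_y$ are multiples of $c$. Adding a multiple of $e_2$ to $e_1$, we can make $c_x=0$. Since the extension does not split, $c_y=c$ for some $y\in\ker\chi$. Relation \eqref{eq:alt} for $(x,y)$ now reads
\begin{equation}\label{eq:ext}
\kappa^2g_{p_2}-2\kappa\sigma_2(1+p_1\psi)+g_{p_1}=0 .
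\end{equation}
If $p_1=p_2$, this gives $\kappa=1$, which is excluded. So $p_1\ne p_2$.

Consequently, either $\Lambda=0$ for all arrows, or every arrow changes the slope. In the first case $\varphi D=tP$ and $\kappa=-t$ for all arrows, so a cycle forces $t$ to be a root of unity. We show that the second case is impossible.

If $\varphi$ is invertible, then $\sigma_i\psi=3\sigma_i/p_i$. Then \eqref{eq:ext} makes $4\sigma_1$ a multiple of $\sigma_2$, which is false. So $\rank\varphi=1$, and the slopes are $0$ and some $p\ne0$. The image of $\varphi$ lies in $\ker s_0$, so we may take $w_1=P$ and $s_0(w_2)=1$. From $g_p\varphi u_1=4s_p\varphi u_1$ we get $g_p(P)=4p$. Also $\psi w_2=0$.

A cycle contains arrows in both directions between the two slopes. For an arrow with $p_1=0$, evaluating \eqref{eq:ext} at $P$ and at $w_2$ gives $\kappa=\frac12$ and $s_p(w_2)=\frac43$. For an arrow with $p_2=0$, evaluation at $P$ gives $\kappa s_0(\psi P)=2$, so $\kappa$ is the same for all such arrows. Evaluation at $w_2$ gives $\kappa^2-2\kappa+\frac43=0$.

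Thus the product $\zeta$ of the numbers attached to two consecutive arrows satisfies $3\zeta^2-3\zeta+1=0$. It is not an algebraic integer, so no positive power of $\zeta$ equals $1$. Hence there is no cycle.
\end{proof}

\begin{proposition}\label{prop:scalar}
There are an adapted basis, a nonzero polynomial row $\chi$ and a slope $p$ such that $\hat D_x=\chi(x)I$ and $\hat P_x=p\chi(x)I$ for all $x$. If $\varphi P=0$ and $\varphi D=-P$, then $n=\rho=1$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:Ribet}(1) and~\ref{lem:block}, we may assume that $\varphi P=0$ and $\varphi D=tP$, where $t$ is a root of unity. In particular, $t\ne-3$. We may take $u_2=P$, $u_1=D+cP$, $w_1=tP$ and $w_2=D+c'P$. Write $\eta w_2=\eta_2w_2$ and $\Pi=P_xD_y-P_yD_x$. Relations \eqref{eq:sym} and \eqref{eq:alt} give
\begin{align}
2(cP-D)_{x\circ y}&=(D+cP)_xP_y+(D+cP)_yP_x+t(P_xD_y+P_yD_x),\label{eq:A1}\\
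2tP_{[x,y]}&=t\Pi-3(D+cP)_xP_y+3(D+cP)_yP_x,\label{eq:A2}\\
\eta_2(c'P-D)_{[x,y]}&=[D_x,D_y]+c'\Pi .\label{eq:A3}
\end{align}

The first two relations express $D_xP_y$ through single operators and products of the forms $PD$ and $PP$. Hence a word with $j$ letters $D$ is a combination of words $P\cdots PD\cdots D$ with at most $j$ letters $D$. Words in $P$ alone have bounded order. Indeed, $M(P,0)$ gives $P_xP_y=P_{x\circ y}$, and under $T(P)$ Lemma~\ref{lem:nil} applies with $N=P$. So Lemma~\ref{lem:norm} provides a basis in which $P_x=O(0)$ and $D_x=O(\rho)$.

By \eqref{eq:A3}, the symbols $\hat D_x$ commute. Make them block diagonal, so that the $i$th block has the single eigenvalue $\chi_i(x)$ and the functions $\chi_i$ are distinct. By Corollary~\ref{cor:prop}, these functions are nonzero and proportional.

We may also assume that the off-diagonal blocks of all $D_x$ are $O(0)$. To see this, let their largest order be $d$, with $0<d<\rho$, and let $G_x$ be their coefficient at $\xi^d$. Then \eqref{eq:A3} gives $[\hat D_x,G_y]=[\hat D_y,G_x]$. Choose $x_0$ with all $\chi_i(x_0)$ distinct. The operator $\operatorname{ad}\hat D_{x_0}$ is invertible on off-diagonal matrices and commutes with every $\operatorname{ad}\hat D_y$. So $G_y=[\hat D_y,Y]$ for a fixed matrix $Y$. The change of basis $1-Y\xi^{d-\rho}$ lowers $d$ and preserves the bounds on $P$ and $D$. Finitely many such steps suffice.

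Relation \eqref{eq:A2} can be written as
\[
(t+3)\Pi=3\bigl([D_x,P_y]-[D_y,P_x]\bigr)+O(0).
\]
So every diagonal block of $[\Pi]_\rho$ has trace zero. Let $x\in A_a$ and $y\in A_b$, and take the trace of the $i$th diagonal block of \eqref{eq:A3}. By Lemma~\ref{lem:trace}, we have to compare
\[
-\eta_2\chi_i([x,y])\,\xi^\rho\qquad\text{with}\qquad\rho(b-a)\chi_i(x)\chi_i(y)\,\xi^{2\rho-1};
\]
all other terms have order less than the maximum of $\rho$ and $2\rho-1$. The second expression is not identically zero. Neither is the first, since some $D_x$ is invertible. Therefore $\rho=1$ and
\begin{equation}\label{eq:vir}
-\eta_2\chi_i([x,y])=(b-a)\chi_i(x)\chi_i(y).
\end{equation}
Two distinct proportional nonzero functions cannot both satisfy \eqref{eq:vir}. So there is only one block, with function $\chi$, and Lemma~\ref{lem:Ribet}(1) proves the first assertion.

If $t=-1$, then \eqref{eq:A1} reads $-2D_{x\circ y}=[D_x,P_y]+[D_y,P_x]+O(0)$. Taking traces gives $\chi(x\circ y)=0$. Together with \eqref{eq:vir}, this shows that the line $K\chi$ is invariant. Hence $n=1$.
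\end{proof}

\section{Finite simple conformal algebras}

We keep the assumptions of Section~4.

\begin{proposition}\label{prop:rank}
We have $n=1$ and $\rho\le1$.
\end{proposition}

\begin{proof}
Work in the basis of Proposition~\ref{prop:scalar}. Put $N=P-pD$, $s=s_p$ and $g=g_p$. Define $\nu,\bar s,f,h\in U^*$ by
\begin{gather*}
u=s(u)D+\nu(u)N,\qquad \bar u=\bar s(u)D+\nu(u)N,\\
(\varphi+p)u=f(u)N,\qquad h=s\psi-\nu(1+p\psi).
\end{gather*}
The definition of $f$ makes sense because $s(\varphi+p)=0$. Note that $\bar s\ne0$.

If $s+f=0$, then $\varphi N=-pN$ and $\varphi D=-pD-N$. In that case $p=0$ by Proposition~\ref{prop:two}, and Proposition~\ref{prop:scalar} completes the proof. So assume that $s+f\ne0$. Relations \eqref{eq:sym} and \eqref{eq:alt} become
\begin{equation}\label{eq:frame}
2\,\overline{\theta u}_{x\circ y}=\Phi^u_{x,y}+\Phi^u_{y,x},\qquad
\overline{\eta w}_{[x,y]}=\Psi^w_{x,y}-\Psi^w_{y,x},
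\end{equation}
where
\begin{align*}
\Phi^u_{x,y}&=s(u)D_xN_y+f(u)N_xD_y+\nu(u)N_xN_y,\\
\Psi^w_{x,y}&=g(w)D_xD_y+s(\psi w)D_xN_y+\nu(w+p\psi w)N_xD_y+\nu(\psi w)N_xN_y .
\end{align*}
Below, $x\in A_a$ and $y\in A_b$.

Let $d<\rho$ be the largest order of the $N_x$, and suppose that $d>0$. The coefficient of $\xi^{\rho+d}$ in the first relation gives $\chi(x)[N_y]_d+\chi(y)[N_x]_d=0$. This implies $[N_y]_d=0$ for all $y$, a contradiction. So $N_x=O(0)$.

The coefficient of $\xi^\rho$ in the same relation shows that $\chi(x)[N_y]_0+\chi(y)[N_x]_0$ is a scalar matrix. Hence $[N_x]_0=r(x)I$ for a polynomial row $r$, and
\begin{equation}\label{eq:E1}
2\bar s(\theta u)\,\chi(x\circ y)=(s+f)(u)\bigl(\chi(x)r(y)+\chi(y)r(x)\bigr).
\end{equation}
Now take the trace of the second relation in \eqref{eq:frame}. By Lemma~\ref{lem:trace}, the commutator $[D_x,D_y]$ contributes $n\rho\,g(w)(b-a)\chi(x)\chi(y)\xi^{2\rho-1}$ plus lower terms. Everything else is $O(\rho)$. Since $g\ne0$, we get $\rho\le1$. Put $\varepsilon=1$ if $\rho=1$, and $\varepsilon=0$ otherwise. Then
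\begin{equation}\label{eq:E2}
\bar s(\eta w)\,\chi([x,y])=\varepsilon g(w)(b-a)\chi(x)\chi(y)+h(w)\bigl(\chi(x)r(y)-\chi(y)r(x)\bigr).
\end{equation}

Suppose that $n>1$. We read \eqref{eq:E1} and \eqref{eq:E2} as equalities of rows, with $x$ fixed and $b=\xi$. If $r\in K\chi$, they show that $K\chi$ is invariant, which is impossible. So $\chi$ and $r$ are linearly independent over $K$.

Let $u^*$ and $w^*$ span the kernels of $\bar s\theta$ and $\bar s\eta$. By this independence,
\[
(s+f)(u^*)=0,\qquad h(w^*)=\varepsilon g(w^*)=0 .
\]
It follows that
\begin{align}
\chi P_x&=c_0\bigl(\chi(x)r+r(x)\chi\bigr),\label{eq:R1}\\
\chi D_x&=c_1(\xi-a)\chi(x)\chi+c_2\bigl(\chi(x)r-r(x)\chi\bigr),\label{eq:R2}
\end{align}
for some constants $c_i$. Here $c_0\ne0$, and $c_1\ne0$ exactly when $\varepsilon=1$.

For $u=u^*$ the first relation in \eqref{eq:frame} is
\[
2\nu(\theta u^*)N_{x\circ y}=s(u^*)\bigl([D_x,N_y]+[D_y,N_x]\bigr)+\nu(u^*)(N_xN_y+N_yN_x),
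\]
and $\nu(\theta u^*)\neq0$. By Lemma~\ref{lem:trace}, the constant term of its trace gives
\begin{equation}\label{eq:R3}
rP_x=\varepsilon c_3\bigl(\xi\chi(x)r+a\,r(x)\chi\bigr)+c_4r(x)r .
\end{equation}

\emph{Case 1: $\rho<1$.} Choose $x$ with $\chi(x)\ne0$, and measure the orders of rows in the adapted basis. Right multiplication by $D_x$ raises the order of every nonzero row by $\rho$, while $N_x$ does not raise it. By \eqref{eq:R2}, $\ord r=\ord\chi+\rho$. Then \eqref{eq:R1} shows that $P_x$ raises the order of $\chi$, so $p\neq0$. But then $P_x$ raises the order of $r$ as well, contrary to \eqref{eq:R3}.

\emph{Case 2: $\rho=1$.} Now $g(w^*)=h(w^*)=0$. The second relation in \eqref{eq:frame} becomes
\[
\nu(\eta w^*)N_{[x,y]}=s(\psi w^*)\bigl([D_x,N_y]-[D_y,N_x]\bigr)+\nu(\psi w^*)[N_x,N_y],
\]
with $\nu(\eta w^*)\ne0$. Taking the constant term of the trace, we get
\begin{equation}\label{eq:R4}
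rD_x=c_5\bigl(\xi\chi(x)r-a\,r(x)\chi\bigr),\qquad c_5=s(\psi w^*)/\nu(\eta w^*).
\end{equation}
By \eqref{eq:R1}--\eqref{eq:R4}, the plane $K\chi+Kr$ is invariant. With respect to $\chi,r$, the operators $D_x$ and $N_x$ act on it by the matrices
\[
\chi(x)\xi\begin{pmatrix}c_1&0\\0&c_5\end{pmatrix}+O(0),\qquad
\chi(x)\xi\begin{pmatrix}-pc_1&0\\0&c_3-pc_5\end{pmatrix}+O(0).
\]

Choose homogeneous $x_1,x_2,x_3$ whose degrees add up to zero and for which $\gamma=\chi(x_1)\chi(x_2)\chi(x_3)\neq0$. This is possible because $\chi$ is a nonzero polynomial row. The products $N_{x_1}N_{x_2}N_{x_3}$ and $D_{x_1}D_{x_2}D_{x_3}$ lie in $\mathcal E_0$, so they are $K$-linear. The adapted basis shows that all eigenvalues of the first are $O(0)$, and that all eigenvalues of the second have leading term $\gamma\xi^3$. Restricting to the plane gives $pc_1=0$ and $c_5^3=1$.

Thus $p=0$, so $N=P$, $g=s$ and $\bar s=-s$. Since $g(w^*)=0$, we may take $w^*=P$. The equality $\bar s(\eta P)=0$ means that $P$ is an eigenvector of $\eta$. Hence $\nu(\eta P)$ is $2$ or $-1$. The equality $h(P)=0$ means that $s(\psi P)=1$. So $c_5$ is $\frac12$ or $-1$, contrary to $c_5^3=1$.
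\end{proof}

\begin{theorem}\label{thm:main}
Let $\mathfrak V$ be a 2-variety of algebras with one bilinear product over an algebraically closed field of characteristic zero. The finite simple conformal algebras in $\mathfrak V$ are:
\begin{enumerate}
\item the current algebras $\Cur B$, where $B\in\mathfrak V$ is simple and finite-dimensional;
\item those algebras $\mathcal W_{\alpha,\beta}$ that satisfy the identities of $\mathfrak V$.
\end{enumerate}
The algebras $\mathcal W_{\alpha,\beta}$, $\alpha,\beta\in\Bbbk$, are non-current and pairwise non-isomorphic, and each of them lies in some 2-variety.
\end{theorem}

\begin{proof}
In view of Example~\ref{ex:W}, it remains to identify a non-current finite simple conformal algebra $C$ in $\mathfrak V$. By Proposition~\ref{prop:rank} it has rank one. A change of basis then affects neither orders nor symbols. So $m^-(a,b)$ has degree $\rho$ in $b$, and $0<\rho\le1$ gives $\rho=1$.

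The polynomial $m^-$ is skew-symmetric. After rescaling the generator, we therefore have $m^-(a,b)=a-b$. By Proposition~\ref{prop:scalar}, the symmetric polynomial $m^+(a,b)$ has degree at most one in $b$, and its coefficient at $b$ is the constant $-p$. Hence $m^+(a,b)=-p(a+b)+2\beta$ for some $\beta\in\Bbbk$. This is \eqref{eq:W} with $\alpha=(1+p)/2$.
\end{proof}

For a given 2-variety, the classification is thus reduced to substituting \eqref{eq:W} into its identities.

\begin{corollary}\label{cor:list}
Let $C$ be a finite simple non-current conformal algebra in a 2-variety $\mathfrak V$.
\begin{enumerate}
\item If $\mathfrak V$ satisfies $(xx)x=x(xx)$, then $C$ is the Virasoro algebra. This applies to all flexible and all power-associative 2-varieties, in particular to Lie and Poisson algebras.
\item If $\mathfrak V$ is the variety of Novikov algebras, then $C\cong\mathcal W_{1,\beta}$.
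\item If $\mathfrak V$ is the variety of transposed Poisson algebras, then $C\cong\mathcal W_{1/2,\beta}$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) The identity $[x,x\circ x]=0$ says that the cyclic sum of
\[
(a-b-c)\bigl((1-2\alpha)(b+c)+2\beta\bigr)
\]
is zero. The coefficients of $a^2$ and $a$ give $\alpha=\frac12$ and $\beta=0$.

(2) Right commutativity says that $m(a,b)m(a+b,c)$ is symmetric in $b,c$, where $m(a,b)=(1-\alpha)a-\alpha b+\beta$. The coefficient of $b^2$ gives $\alpha\in\{0,1\}$, and $\alpha=0$ fails.

(3) Associativity of $\circ$ forces $1-2\alpha=0$.
\end{proof}

The Lie case of (1) is the theorem of \cite{DK}. The only finite-dimensional simple Novikov algebra over $\Bbbk$ is $\Bbbk$ itself \cite{Z87}, so (2) recovers the classification of simple algebras in \cite{KL}.

Finally, the hypothesis of Theorem~\ref{thm:main} cannot be dropped, even for the left-symmetric algebras, which include the Novikov algebras. The following example is a conformal variant of a finite-dimensional construction in \cite{Burde}.

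\begin{example}
Let $Y\neq0$ be a finite-dimensional space with a symplectic form $\langle\cdot,\cdot\rangle$. On $C=He\oplus(H\otimes Y)$ put
\[
e\oo\lambda e=2e,\quad e\oo\lambda y=y,\quad y\oo\lambda e=0,\quad
y\oo\lambda z=\langle y,z\rangle(\partial+2\lambda)e
\]
for $y,z\in Y$. Then $y(a)z(b)=\langle y,z\rangle(a-b)e(a+b)$. Up to order, the only nonzero commutators of generators of $A$ are $[e(c),y(a)]=y(a+c)$. Left symmetry therefore reduces to the equality $2(a-b)-(a-b-c)=a+c-b$.

Every nonzero ideal contains $e$. To see this, multiply a nonzero element of the ideal on the left by a suitable $z\in Y$, or by $e$ if the element lies in $He$, and take the leading coefficient in $\lambda$. The ideal then contains $Y$ as well, so $C$ is simple.

If $\langle y,z\rangle=1$, the operator $w\mapsto(y(0)w)z(0)$ multiplies $z(b)$ by $-b$. Its powers have unbounded order, so $C$ is not a current algebra. Thus there are finite simple non-current left-symmetric conformal algebras of every odd rank greater than one.
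\end{example}

\end{document}
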